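\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{On non-formal K\"ahler foliations and transversally harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero and Wolak proved that the basic de Rham algebra of a transversely K\"ahler foliation on a closed manifold is formal if the foliation is homologically orientable. We show that this hypothesis cannot be removed, and that without it the Malcev Lie algebra is arbitrary up to a one-dimensional factor. For every finitely presented group $G$ we construct a K\"ahler foliation of complex codimension four whose basic algebra is a real model of a compact polyhedron with fundamental group $G\times\Z$. Its transverse metric is K\"ahler--Einstein. Non-formality also occurs for holomorphic foliations on compact complex manifolds. The same construction shows that the Siu--Sampson theorem for transversally harmonic maps fails in every complex codimension $n\ge2$. The transverse versions of Siu's holomorphicity theorem, Sampson's rank bound, the Siu--Beauville theorem and the existence theorem for pluriharmonic metrics fail as well.
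\end{abstract}

\maketitle

\section*{Introduction}

Two theorems account for many of the known restrictions on the topology of a compact K\"ahler manifold. The first says that its de Rham algebra is formal \cite{DGMS}. Thus its triple Massey products vanish, and the Malcev Lie algebra of its fundamental group has a quadratic presentation. The second, due to Siu \cite{Si} and Sampson \cite{Sa}, says that a harmonic map from it to a nonpositively curved locally symmetric space is pluriharmonic. Such a map has rank at most two if the target is real hyperbolic. It is holomorphic or antiholomorphic if the target is a ball quotient and the rank is at least three. The same theorem leads to the Siu--Beauville criterion for fibring over a curve, and to pluriharmonic metrics on irreducible flat bundles (cf.\ \cite{ABCKT}).

Both theorems have been carried over to foliations with a transverse K\"ahler structure, under one additional hypothesis. A K\"ahler foliation $\F$ of complex codimension $n$ on a closed manifold is homologically orientable if $H^{2n}_B(\F)\neq0$. By Masa \cite{Ma}, this is equivalent to tautness. Under this hypothesis El Kacimi-Alaoui \cite{EK} developed basic Hodge theory, and Cordero and Wolak \cite{CW} proved that the basic de Rham algebra is formal (see also \cite{Ra}, \cite{JR}). Siu's integration by parts is also valid on a taut foliation, as in the proof of \cite[Theorem 6.6]{CT}. For the Reeb foliation of a Sasakian manifold there is a non-abelian Hodge correspondence \cite{BK}.

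Much less is known without tautness. On Carri\`ere's flow \cite{Ca} the transverse K\"ahler form is exact, so the hard Lefschetz theorem and the $\partial\bar\partial$-lemma fail. Jung and Richardson \cite{JR} analysed how the mean curvature disturbs the K\"ahler identities. This breaks the usual proof of formality, but it does not decide the conclusion. Indeed Carri\`ere's flow has the basic real homotopy type of a circle, which is formal, and its transversally harmonic maps are pluriharmonic for reasons of dimension. In \cite[\S6]{RZ} the $\partial\bar\partial$-property, which implies formality, is even asserted with no orientability assumption. As far as we know, it has remained open whether every K\"ahler foliation on a closed manifold is formal, and whether the rigidity theorems above hold for all such foliations.

In this paper we answer both questions in the negative. Our main aim is to prove that, for every finitely presented group $G$, the Malcev Lie algebra of $G\times\Z$ is the Malcev Lie algebra of the basic algebra of a K\"ahler foliation. The transverse model is the tube domain over the light cone. The holonomy group consists of a dense group of real translations, a hyperbolic lattice and a homothety. The homothety makes the real directions invisible in basic cohomology, and what remains is a real hyperbolic orbifold times a circle. The arithmetic part of the construction follows the pattern of Inoue \cite{In}, Carri\`ere \cite{Ca} and Oeljeklaus--Toma \cite{OT}. Lattices acting on tube domains over cones appear in Tsuchihashi's cusp singularities \cite{Ts}. Arbitrary groups enter through a theorem of Panov and Petrunin \cite{PP} on hyperbolic orbifolds.

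The sections are arranged as follows. Section 1 fixes notation and records three elementary lemmas. In Section 2, we attach a K\"ahler foliation of complex codimension $m+1$ to each cocompact lattice $\Gamma$ of isometries of $\HH^m$ which is defined over a ring of algebraic integers. In Section 3, we prove that its basic algebra is a real model of $(\HH^m/\Gamma)\times S^1$. In Section 4, we show that harmonic maps from $\HH^m/\Gamma$ lift to transversally harmonic maps, whereas transversally pluriharmonic maps are constant. This disproves the transverse Siu--Sampson theorem in every complex codimension $n\geq2$, which is the largest possible range, together with its main consequences (Theorem \ref{siu}). In Section 5, we prove the universality theorem (Theorem \ref{main}) and give a non-formal holomorphic example (Theorem \ref{holo}). We do not decide formality in complex codimensions two and three.

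\section{Transverse K\"ahler geometry}

\begin{definition}
A foliation $\F$ on a closed connected manifold $M$ is a \emph{K\"ahler foliation} of complex codimension $n$ if it is defined by local submersions to $n$-dimensional K\"ahler manifolds, with transition maps that are holomorphic isometries.
\end{definition}

A form $\alpha$ on $M$ is basic if $i_v\alpha=i_vd\alpha=0$ for all $v$ tangent to $\F$. The basic forms make up a commutative differential graded algebra (cdga) $\Omega^*_B(\F)$, with cohomology $H_B^*(\F)$.

All our foliations arise in the following way. Let $M=\widehat M/\Pi$, where $\Pi$ acts freely and properly discontinuously. Let $U$ be a K\"ahler manifold on which $\Pi$ acts by holomorphic isometries. Let $D:\widehat M\to U$ be an equivariant surjective submersion with connected fibres.

\begin{lemma}\label{dev}
The fibres of $D$ descend to the leaves of a K\"ahler foliation $\F$ on $M$, and $D^*$ identifies $\Omega^*(U)^\Pi$ with $\Omega^*_B(\F)$. A smooth map on $\widehat M$ is constant on the lifted leaves if and only if it factors smoothly through $D$.
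\end{lemma}

\begin{proof}
Compose local sections of $\widehat M\to M$ with $D$. The resulting submersions differ locally by elements of $\Pi$, so they define a K\"ahler foliation. A basic form, or a leafwise constant map, on $\widehat M$ is locally pulled back from $U$. It is globally pulled back because the fibres are connected. Finally, $D^*$ is injective and equivariant.
\end{proof}

\begin{definition}
Let $N$ be a Riemannian manifold and $\rho:\Pi\to\operatorname{Isom}(N)$ a homomorphism. Let $f:U\to N$ be smooth and $\rho$-equivariant. We call $f\circ D$ \emph{transversally harmonic} if $f$ is harmonic, and \emph{transversally pluriharmonic} if
\begin{equation}\label{ph}
\nabla_{\partial/\partial\bar z_k}\frac{\partial f}{\partial z_j}=0\qquad\text{for all }j,k
\end{equation}
in holomorphic coordinates. Here $\nabla$ is the pull-back of the Levi-Civita connection of $N$.
\end{definition}

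For trivial $\rho$ this concerns leafwise constant maps $M\to N$, and it is the definition of \cite{KW}. Holomorphic and antiholomorphic maps to K\"ahler manifolds satisfy \eqref{ph}. There is a second notion in the literature \cite{BD}. One fixes a bundle-like metric on $M$ and takes the critical points of
\[
E_T(f)=\frac12\int_M|d(f\circ D)|^2\,dv_M
\]
among leafwise constant maps. The two Euler--Lagrange equations differ by a mean curvature term. Our maps will be harmonic in both senses.

Two cdga's are weakly equivalent if they are joined by a chain of quasi-isomorphisms. A cdga is \emph{formal} if it is weakly equivalent to its cohomology. It is a \emph{real model} of a space $X$ if it is weakly equivalent to Sullivan's algebra $A_{PL}(X;\R)$. By its \emph{Malcev Lie algebra} we mean the pronilpotent Lie algebra dual to its $1$-minimal model. For a real model of a compact connected polyhedron $X$, this is the real Malcev Lie algebra of $\pi_1(X)$ (\cite{Su}, \cite[Chapter 3]{ABCKT}).

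\begin{lemma}\label{quot}
If a finite group $Q$ acts smoothly on a closed manifold $X_0$, then $\Omega^*(X_0)^Q$ is a real model of $X_0/Q$.
\end{lemma}

\begin{proof}
The algebras $\Omega^*(X_0)$ and $A_{PL}(X_0;\R)$ are joined by a chain of quasi-isomorphisms which is natural for smooth maps \cite[Theorem 11.4]{FHT}. The chain is therefore $Q$-equivariant. Taking invariants is exact over $\R$, so the invariant subalgebras are weakly equivalent. The map $A_{PL}(X_0/Q;\R)\to A_{PL}(X_0;\R)^Q$ is a quasi-isomorphism because $H^*(X_0/Q;\R)=H^*(X_0;\R)^Q$.
\end{proof}

\begin{lemma}\label{massey}
Let $\alpha,\beta,\gamma$ be elements of degree one in a cdga $A$, with $d\alpha=d\beta=0$ and $d\gamma=\alpha\beta$. Put $a=[\alpha]$ and $b=[\beta]$. If $[\alpha\beta\gamma]\neq0$, then the Massey product $\langle a,a,b\rangle$ does not contain zero. In particular $A$ is not formal.
\end{lemma}

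\begin{proof}
The Massey product is the coset $\pm[\alpha\gamma]+aH^1(A)+H^1(A)b$. Since $ab=b^2=0$, multiplication by $b$ sends every element of this coset to $\pm[\alpha\beta\gamma]\neq0$. In a formal cdga every triple Massey product contains zero.
\end{proof}

\section{K\"ahler foliations over hyperbolic orbifolds}

Let $m\ge1$ and $n=m+1$. On $V=\R^n$ consider the form $q(y)=y_0^2-y_1^2-\dots-y_m^2$, with polarization $\langle\cdot,\cdot\rangle$. Put
\[
C=\{q>0,\ y_0>0\},\qquad \HH^m=C\cap\{q=1\},\qquad U=V+iC\subset\C^n.
\]
The group $O^+(q)$ of isometries of $q$ preserving $C$ is the isometry group of the hyperbolic space $\HH^m$. We write $z=x+iy$ for points of $U$, and $y=e^t\sigma$ with $t\in\R$ and $\sigma\in\HH^m$.

Let $\Phi=-\frac12\log q=-t$, and denote its partial derivatives in $y$ by $\Phi_j$ and $\Phi_{jk}$. Set
\begin{equation}
g_C=\sum\Phi_{jk}\,dy_jdy_k,\qquad g=\sum\Phi_{jk}\,(dx_jdx_k+dy_jdy_k).
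\end{equation}
The domain $U$ is the tube realization of the bounded symmetric domain of type IV, and $g$ is a multiple of its Bergman metric. We need only the following classical facts.

\begin{lemma}\label{tube}
\textup{(i)} $g_C=dt^2+g_{\HH^m}$ and $\det(\Phi_{jk})=e^{-2nt}$.

\textup{(ii)} The metric $g$ is K\"ahler, with $\operatorname{Ric}=-ng$. Its K\"ahler form is $\omega=d\eta$, where $\eta=-\sum\Phi_jdx_j$.

\textup{(iii)} Both $g$ and $\eta$ are invariant under the real translations, under $O^+(q)$, and under the homotheties $z\mapsto cz$ with $c>0$.
\end{lemma}

\begin{proof}
We have
\[
\operatorname{Hess}\Phi_y(v,v)=-\frac{\langle v,v\rangle}{q(y)}+\frac{2\langle y,v\rangle^2}{q(y)^2}.
\]
For $v=e^t(a\sigma+w)$ with $\langle\sigma,w\rangle=0$, this equals $a^2-\langle w,w\rangle$. That is the first formula of (i). At $y=(e^t,0,\dots,0)$ the Hessian matrix is $e^{-2t}I$, and the elements of $O^+(q)$ have determinant $\pm1$. This gives the second formula.

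The fundamental form of $g$ is
\[
\omega=\sum\Phi_{jk}\,dx_j\wedge dy_k=d\eta=2i\partial\bar\partial\Phi .
\]
The Ricci form is $-i\partial\bar\partial\log\det(\Phi_{jk})=-2n\,i\partial\bar\partial\Phi=-n\omega$. Finally, $g$ and $\eta$ have coefficients independent of $x$, and the linear maps in (iii) change $\Phi$ by a constant.
\end{proof}

\begin{definition}
An \emph{integral lattice} is a discrete cocompact subgroup $\Gamma\subset O^+(q)$ whose elements, in some basis of $V$, have entries in the ring of integers of a number field contained in $\R$. Torsion is allowed.
\end{definition}

A subgroup of finite index in an integral lattice is an integral lattice.

\begin{example}\label{ex}
(i) Let $\Gamma_{12}$ be the group generated by the reflections in the faces of the regular right-angled dodecahedron in $\HH^3$. It has finite index in the Coxeter simplex group $[5,3,4]$. In the basis of unit normals to the faces of the simplex, the generators of the latter group are
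\[
s_i(e_j)=e_j+2\cos(\pi/m_{ij})\,e_i,\qquad m_{ij}\in\{1,2,3,4,5\}.
\]
The coefficients are integers of $\Q(\sqrt2,\sqrt5)$. So $\Gamma_{12}$ is integral.

(ii) Let $q_0=\sqrt2\,y_0^2-y_1^2-\dots-y_m^2$, regarded also as a Hermitian form. Its Galois conjugate is definite. By \cite{BH}, the groups $SO(q_0,\Z[\sqrt2])$ and $SU(q_0,\Z[\sqrt2,i])$ are cocompact lattices in $SO(1,m)$ and $SU(1,m)$. Let $\Gamma'$ be a torsion-free subgroup of finite index in the second group, and put $\Gamma=\Gamma'\cap SO^+(q_0,\R)$. After identifying $q_0$ with $q$ over $\R$, the group $\Gamma$ is a torsion-free integral lattice. The inclusion of the real ball in the complex ball $\mathbb B^m$ induces a totally geodesic, $\pi_1$-injective immersion
\[
\iota:\HH^m/\Gamma\longrightarrow\mathbb B^m/\Gamma'
\]
into a compact ball quotient.

(iii) The form $q_1=7y_0^2-y_1^2-y_2^2-y_3^2$ is anisotropic over $\Q$, by the three squares theorem. Hence $SO^+(q_1,\Z)$ is cocompact \cite{BH}. It is an integral lattice with entries in $\Z$.
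\end{example}

Now fix an integral lattice $\Gamma$ and a basis as in the definition. Choose a number field $K\subset\R$, different from $\Q$, whose ring of integers $\mathcal O_K$ contains all the matrix entries. By Dirichlet's theorem there is a unit $\lambda\in\mathcal O_K$ with $\lambda>1$. We regard $\lambda$ as a homothety of $V$ and put
\[
\Delta=\Gamma\times\langle\lambda\rangle\subset GL(V).
\]
This group acts properly discontinuously on $C$, and
\begin{equation}\label{base}
C/\Delta=(\HH^m/\Gamma)\times S^1,\qquad S^1=\R/(\log\lambda)\Z .
\end{equation}

Let $\Lambda\subset V$ be the $\mathcal O_K$-span of the basis. It is a $\Delta$-invariant free abelian group of rank $n[K:\Q]$. It is dense in $V$, since $\mathcal O_K$ contains $1$ and an irrational number. Put
\[
E=\Lambda\otimes_\Z\R,\qquad T=E/\Lambda .
\]
The inclusion $\Lambda\subset V$ extends to a $\Delta$-equivariant linear surjection $p:E\to V$. Let $W\neq0$ be its kernel. The set $W+\Lambda=p^{-1}(p(\Lambda))$ is dense in $E$, so $W$ has dense image in the torus $T$.

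To deal with torsion, use Selberg's lemma to choose a torsion-free normal subgroup $\Gamma_0\subset\Gamma$ of finite index. Embed $\Gamma/\Gamma_0$ in a unitary group $Y$. Let $\Gamma$ act on $Y$ by left translations, and let $\lambda$ act trivially. If $\Gamma$ is torsion-free, we take $\Gamma_0=\Gamma$ and let $Y$ be a point.

The group $\Pi=\Lambda\rtimes\Delta$ acts on $\widehat M=C\times E\times Y$ and on $U$ by
\begin{equation}\label{action}
(l,\delta)(y,e,u)=(\delta y,\ \delta e+l,\ \delta u),\qquad (l,\delta)z=\delta z+p(l).
\end{equation}
Define $D:\widehat M\to U$ by $D(y,e,u)=p(e)+iy$.

\begin{proposition}\label{constr}
The quotient $M_\Gamma=\widehat M/\Pi$ is a closed connected manifold. The fibres of $D$ define a K\"ahler foliation $\F_\Gamma$ on it, of complex codimension $m+1$ and with transverse model $(U,g)$. Its space of leaf closures is $(\HH^m/\Gamma)\times S^1$.
\end{proposition}

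\begin{proof}
We have $M_\Gamma=(C\times T\times Y)/\Delta$. This action of $\Delta$ is properly discontinuous and cocompact, because that is so on $C$ and $T\times Y$ is compact. A nontrivial element of $\Delta$ fixing a point of $C$ is an element of finite order in $\Gamma$. It does not belong to $\Gamma_0$, so it has no fixed point on $Y$. Hence the action is free.

The map $D$ is an equivariant surjective submersion, and its fibres are copies of the connected manifold $W\times Y$. Lemmas \ref{tube} and \ref{dev} give the foliation. A leaf is the image of a set $\{y\}\times(e+W)\times Y$. It is dense in the image of $\{y\}\times T\times Y$, which is a fibre of $M_\Gamma\to C/\Delta$. The last assertion follows from \eqref{base}.
\end{proof}

\begin{proposition}\label{cx}
Let $\Gamma$ be a torsion-free integral lattice with entries in $\Z$. Take $K=\Q(\lambda)$, where $\lambda$ is the real root of $\lambda^3=\lambda+1$. Then $M_\Gamma$ is a compact aspherical complex manifold of complex dimension $2n$, and $\F_\Gamma$ is holomorphic.
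\end{proposition}

\begin{proof}
The number $\lambda$ is a unit greater than one, and its other two conjugates $\lambda',\overline{\lambda'}$ are not real. So $\mathcal O_K\otimes\R=\R\times\C$, and $E=\R^n\times\C^n$ with $p$ the first projection. On $W=\C^n$, the group $\Gamma$ acts by its integer matrices and $\lambda$ acts by the scalar $\lambda'$. Thus $\widehat M=U\times\C^n$ is a convex domain, the action \eqref{action} is by complex affine maps, and $D$ is the first projection.
\end{proof}

\section{The basic de Rham algebra}

Since $\Lambda$ is dense in $V$, a smooth $\Lambda$-invariant form on $U$ is invariant under all real translations. By Lemma \ref{dev}, $\Omega^*_B(\F_\Gamma)$ is therefore the algebra $A$ of $\Delta$-invariant forms
\begin{equation}\label{forms}
\alpha=\sum_{I,J}a_{IJ}(y)\,dx_I\wedge dy_J
\end{equation}
on $U$. Let $A_r$ consist of those forms in $A$ for which only terms with $|I|=r$ occur. The group $\Delta$ acts on $x$ and $y$ separately, and the coefficients do not depend on $x$. Hence
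\[
A=A_0\oplus A_1\oplus\dots\oplus A_n
\]
is a direct sum of complexes. The first summand is the subalgebra $A_0=\Omega^*(C)^\Delta$.

\begin{theorem}\label{model}
The inclusion $\Omega^*(C)^\Delta\to\Omega_B^*(\F_\Gamma)$ is a quasi-isomorphism of cdga's. Consequently $\Omega_B^*(\F_\Gamma)$ is a real model of the topological space $(\HH^m/\Gamma)\times S^1$.
\end{theorem}

\begin{proof}
Consider the flow $\psi_s(x+iy)=x+ie^sy$ on $U$, generated by $\xi=\sum y_j\,\partial/\partial y_j$. It commutes with the real translations and with $\Delta$. So $\psi_s^*$ and $i_\xi$ preserve each $A_r$.

Put $L=\log\lambda$. The homothety $\lambda$ is the composition of $\psi_L$ with the map $x+iy\mapsto\lambda x+iy$. By \eqref{forms}, the latter map multiplies $\alpha\in A_r$ by $\lambda^r$. Since $\alpha$ is invariant under the homothety,
\begin{equation}\label{weight}
\psi_L^*\alpha=\lambda^{-r}\alpha\qquad(\alpha\in A_r).
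\end{equation}
Define $h:A_r\to A_r$ by $h\alpha=\int_0^Li_\xi\psi_s^*\alpha\,ds$. Cartan's formula and \eqref{weight} give
\[
(dh+hd)\alpha=\psi_L^*\alpha-\alpha=(\lambda^{-r}-1)\alpha .
\]
Thus $A_r$ is acyclic for $r\ge1$, which proves the first assertion.

The finite group $Q=\Gamma/\Gamma_0$ acts on the closed manifold $X_0=(\HH^m/\Gamma_0)\times S^1$. We have $A_0=\Omega^*(X_0)^Q$ and $X_0/Q=(\HH^m/\Gamma)\times S^1$. Lemma \ref{quot} gives the second assertion.
\end{proof}

\begin{corollary}
The foliation $\F_\Gamma$ is not homologically orientable. Its basic Dolbeault groups are
\[
H_B^{0,s}(\F_\Gamma)\cong H^s\big((\HH^m/\Gamma)\times S^1;\C\big),\qquad H_B^{r,s}(\F_\Gamma)=0\quad(r\ge1).
\]
\end{corollary}

\begin{proof}
The algebra $A_0$ vanishes in degrees above $n$, so $H_B^{2n}(\F_\Gamma)=0$. Since $\Delta$ acts by real matrices, the substitution $dz_j\mapsto dx_j$, $d\bar z_j\mapsto dy_j$ identifies the basic forms of type $(r,*)$ with $A_r\otimes\C$. It carries $\bar\partial$ to $\frac i2d$. The formulas now follow from the proof of Theorem \ref{model}.
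\end{proof}

\begin{remark}\label{product}
The product of $\F_\Gamma$ with the foliation of $\C P^k$ by points is a K\"ahler foliation of complex codimension $m+1+k$. The proof of Theorem \ref{model} applies to it unchanged, with $\Pi$ and $\psi_s$ acting trivially on the new factor. Its basic algebra is thus a real model of its space of leaf closures $(\HH^m/\Gamma)\times S^1\times\C P^k$.
\end{remark}

\section{Transversally harmonic and pluriharmonic maps}

In this section $N$ is any Riemannian manifold and $\rho:\Delta\to\operatorname{Isom}(N)$ is any homomorphism, regarded as a homomorphism on $\Pi$. A $\rho$-equivariant map $f:U\to N$ is invariant under $\Lambda$, so it is independent of $x$. We may thus view it as a $\Delta$-equivariant map on $C$. We write $f_j=\partial f/\partial y_j$, and $\nabla_k$ for the covariant derivative along $\partial/\partial y_k$.

\begin{proposition}\label{harm}
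Suppose $\rho(\lambda)=1$, and let $v:\HH^m\to N$ be a $\Gamma$-equivariant harmonic map. Put $f(x+ie^t\sigma)=v(\sigma)$. Then $f\circ D$ is transversally harmonic. It is also a critical point of $E_T$ for a bundle-like metric on $M_\Gamma$ which does not depend on $N$, $\rho$ or $v$.
\end{proposition}

\begin{proof}
Let $J=\det(\Phi_{jk})$, and let $(\Phi^{jk})$ be the inverse matrix. The volume density of $g$ is $J$, and that of $g_C$ is $J^{1/2}=e^{-nt}$. For a map independent of $x$, the tension fields on $U$ and on $C$ are therefore related by
\[
\tau_U(f)=J^{-1}\sum\nabla_j\big(J\,\Phi^{jk}f_k\big)=\tau_C(f)-n\,\frac{\partial f}{\partial t}.
\]
Our map is independent of $t$. By Lemma \ref{tube}(i), $\tau_C(f)=\tau(v)=0$. Hence $\tau_U(f)=0$.

Next choose any bundle-like metric on $M_\Gamma$ inducing $g$. For its lift, $C\times T\times Y\to(C,g_C)$ is a Riemannian submersion. Let $w(y)$ be the volume of the fibre over $y$. This is a smooth positive $\Delta$-invariant function. Multiply the metric along the leaves by $w^{-2/\dim\F_\Gamma}$. The new metric is bundle-like, it induces $g$, and all fibres have volume one.

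By Fubini's theorem, $E_T$ is then the ordinary energy of equivariant maps $(C,g_C)\to N$, taken over a fundamental domain of $\Delta$. Since $\tau_C(f)=0$, the map $f$ is critical.
\end{proof}

\begin{proposition}\label{const}
Every $\rho$-equivariant transversally pluriharmonic map is constant.
\end{proposition}

\begin{proof}
For a map independent of $x$, equation \eqref{ph} reads $\frac14\nabla_kf_j=0$ for all $j,k$. So each function $|f_j|^2$ is constant on $C$. On the other hand, $f(\lambda y)=\rho(\lambda)f(y)$ and $\rho(\lambda)$ is an isometry. Differentiating gives
\[
\lambda^2|f_j|^2(\lambda y)=|f_j|^2(y).
\]
Since $\lambda>1$, the constant is zero.
\end{proof}

\begin{theorem}\label{siu}
For every $n\ge2$ there are a closed manifold $M$, a K\"ahler foliation of complex codimension $n$ on $M$, a closed oriented real hyperbolic manifold $O$ of dimension $n-1$ \textup{(}a circle if $n=2$\textup{)}, and a leafwise constant submersion $F:M\to O$ with the following properties.

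\textup{(i)} The map $F$ is transversally harmonic and surjective on fundamental groups. It is not homotopic to any transversally pluriharmonic map. For $n\ge4$ its rank exceeds Sampson's bound of two.

\textup{(ii)} Every leafwise constant, transversally holomorphic map from $M$ to a K\"ahler manifold is constant. For $n=3$, the group $\pi_1(M)$ nevertheless surjects through $F$ onto a surface group of genus at least two.

\textup{(iii)} There is a transversally harmonic map of rank $n-1$ from $M$ to a compact ball quotient which is not homotopic to any transversally holomorphic or antiholomorphic map.

The maps in \textup{(i)} and \textup{(iii)} are also critical points of $E_T$ for a suitable bundle-like metric.
\end{theorem}

\begin{proof}
Take $\Gamma$ from Example \ref{ex}(ii) with $m=n-1$. Put $M=M_\Gamma$ and $O=\HH^m/\Gamma$. Let $F$ be the composition of the torus bundle $M\to O\times S^1$ with the first projection. It is a fibre bundle with connected fibres, so it is surjective on $\pi_1$.

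Apply Proposition \ref{harm} with trivial $\rho$, first to the covering $\HH^m\to O$ and then to its composition with the totally geodesic immersion $\iota$. It shows that $F$ and $\iota\circ F$ are harmonic in both senses. Both maps have rank $m$ and are nontrivial on $\pi_1$. By Proposition \ref{const}, every transversally pluriharmonic map on $M$ is constant. This includes the transversally holomorphic and antiholomorphic maps to K\"ahler manifolds. All the assertions follow.
\end{proof}

\begin{remark}
In complex codimension one, harmonicity and pluriharmonicity are the same condition, so the range $n\ge2$ is optimal. Siu's Bochner identity is local, and it remains valid for $\F_\Gamma$. It expresses a nonnegative multiple of $\omega^n$ as an exact basic form. On a taut foliation this forces the multiple to vanish. Here $\omega^n=d(\eta\wedge\omega^{n-1})$ is itself exact.
\end{remark}

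\section{Universality and non-formality results}

We use two results on hyperbolic spaces of dimension three.

\begin{theorem}[{Panov--Petrunin \cite[Theorem 1.4]{PP}}]\label{pp}
For every finitely presented group $G$ there is a subgroup $\Gamma\subset\Gamma_{12}$ of finite index such that the topological space $\HH^3/\Gamma$ has fundamental group $G$.
\end{theorem}

\begin{theorem}[Sun \cite{Sun}]\label{sun}
Let $O$ be a closed oriented hyperbolic $3$-manifold and $P$ any closed oriented $3$-manifold. Then some finite cover of $O$ admits a map of nonzero degree to $P$.
\end{theorem}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a finitely presented group and let $n\ge4$. There is a K\"ahler foliation $\F$ of complex codimension $n$ on a closed manifold such that

\textup{(i)} its space of leaf closures $X$ is a compact polyhedron with $\pi_1(X)\cong G\times\Z$;

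\textup{(ii)} $\Omega_B^*(\F)$ is a real model of $X$;

\textup{(iii)} the Malcev Lie algebra of $\Omega_B^*(\F)$ is the real Malcev Lie algebra of $G\times\Z$.

For $n=4$ the transverse metric is K\"ahler--Einstein and locally symmetric.
\end{theorem}

\begin{proof}
Let $\Gamma$ be given by Theorem \ref{pp}. It is integral by Example \ref{ex}(i). Let $\F$ be the product of $\F_\Gamma$ with the point foliation of $\C P^{n-4}$. By Proposition \ref{constr},
\[
X=(\HH^3/\Gamma)\times S^1\times\C P^{n-4}.
\]
The first factor is a compact polyhedron, being glued from finitely many Coxeter simplices. This proves (i). Theorem \ref{model} and Remark \ref{product} give (ii), and (iii) follows from (i) and (ii). For $n=4$ the transverse model is $(U,g)$.
\end{proof}

\begin{remark}
A Riemannian foliation on a closed manifold which is not taut has $H^1_B\neq0$, by \'Alvarez L\'opez \cite{Al}. So a non-taut foliation cannot realize an arbitrary $G$ without some extra factor.
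\end{remark}

Let $P$ be the three-dimensional Heisenberg nilmanifold. It carries $1$-forms $\alpha,\beta,\gamma$ with
\begin{equation}\label{heis}
d\alpha=d\beta=0,\qquad d\gamma=\alpha\wedge\beta,\qquad\int_P\alpha\wedge\beta\wedge\gamma\neq0 .
\end{equation}

\begin{corollary}
In every complex codimension $n\geq4$ there is a K\"ahler foliation on a closed manifold whose basic algebra has a nontrivial triple Massey product. In particular this algebra is not formal.
\end{corollary}

\begin{proof}
Take $G=\pi_1(P)$ in Theorem \ref{main}. By Lemma \ref{massey}, the Massey product $\langle[\alpha],[\alpha],[\beta]\rangle$ on $P\times S^1$ does not contain zero. Since $P\times S^1$ is aspherical, there is a map $X\to P\times S^1$ inducing an isomorphism on $\pi_1$. It is bijective on $H^1$ and injective on $H^2$. The corresponding Massey product on $X$ is thus the image of the one on $P\times S^1$, and it does not contain zero. Now apply Theorem \ref{main}(ii).
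\end{proof}

A basic metric on a flat $SL(r,\C)$-bundle is a leafwise constant equivariant map to $N=SL(r,\C)/SU(r)$. On a compact K\"ahler manifold, the harmonic metric on an irreducible flat bundle is pluriharmonic, and this produces the associated Higgs bundle. That step fails for our foliations.

\begin{corollary}
Let $\F_\Gamma$ be the foliation of complex codimension four attached to $G$ in Theorem \ref{main}. Let $\rho:G\to SL(r,\C)$ be irreducible and not conjugate to a unitary representation. Then the flat bundle on $M_\Gamma$ defined by $\Pi\to\Gamma\to G\to SL(r,\C)$ has a transversally harmonic basic metric, but no transversally pluriharmonic one.
\end{corollary}

\begin{proof}
The natural map $\Gamma\to\pi_1(\HH^3/\Gamma)=G$ is onto (cf.\ \cite{PP}), so $\rho$ is irreducible on $\Gamma$. Give $Y$ a bi-invariant metric. Corlette's theorem \cite{Co} says that an irreducible flat $SL(r,\C)$-bundle on a closed Riemannian manifold has a unique harmonic metric. Applied to $(\HH^3\times Y)/\Gamma$, it gives a unique equivariant harmonic map $\HH^3\times Y\to N$.

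Right translations of $Y$ are isometries commuting with $\Gamma$. By uniqueness, the map is independent of $Y$. It is therefore an equivariant harmonic map on $\HH^3$, and Proposition \ref{harm} gives the first assertion. A transversally pluriharmonic metric would be constant by Proposition \ref{const}. Then $\rho$ would fix a point of $N$, contrary to the hypothesis.
\end{proof}

Finally, formality cannot be restored by requiring the foliation to be holomorphic.

\begin{theorem}\label{holo}
There is a compact aspherical complex manifold of complex dimension eight with a holomorphic K\"ahler foliation of complex codimension four whose basic algebra is not formal.
\end{theorem}

\begin{proof}
By Selberg's lemma and Theorem \ref{sun}, the lattice of Example \ref{ex}(iii) has a torsion-free subgroup $\Gamma$ of finite index such that $O=\HH^3/\Gamma$ admits a smooth map of nonzero degree to $P$. Construct $(M_\Gamma,\F_\Gamma)$ as in Proposition \ref{cx}.

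Pull the forms \eqref{heis} back to $O\times S^1$. Their product has nonzero integral over $O$, so it is not exact on $O\times S^1$. By Theorem \ref{model}, it is not exact in $\Omega_B^*(\F_\Gamma)$ either. Lemma \ref{massey} completes the proof.
\end{proof}

\begin{thebibliography}{ABCKT}

\bibitem[Al]{Al} J. A. \'Alvarez L\'opez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. 10 (1992), 179--194.

\bibitem[ABCKT]{ABCKT} J. Amor\'os, M. Burger, K. Corlette, D. Kotschick and D. Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

\bibitem[BD]{BD} E. Barletta and S. Dragomir, \emph{On transversally holomorphic maps of K\"ahlerian foliations}, Acta Appl. Math. 54 (1998), 121--134.

\bibitem[BK]{BK} I. Biswas and H. Kasuya, \emph{Higgs bundles and flat connections over compact Sasakian manifolds}, Comm. Math. Phys. 385 (2021), 267--290.

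\bibitem[BH]{BH} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem[Ca]{Ca} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque 116 (1984), 31--52.

\bibitem[CT]{CT} B. Claudon and F. Touzet, \emph{Structure of K\"ahler foliations with negative transverse Ricci curvature}, arXiv:2301.06473.

\bibitem[CW]{CW} L. A. Cordero and R. A. Wolak, \emph{Properties of the basic cohomology of transversely K\"ahler foliations}, Rend. Circ. Mat. Palermo 40 (1991), 177--188.

\bibitem[Co]{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

\bibitem[EK]{EK} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990), 57--106.

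\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem[In]{In} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. 24 (1974), 269--310.

\bibitem[JR]{JR} S. D. Jung and K. Richardson, \emph{The mean curvature of transverse K\"ahler foliations}, arXiv:1808.10289.

\bibitem[KW]{KW} J. Konderak and R. Wolak, \emph{Transversally harmonic maps between manifolds with Riemannian foliations}, Q. J. Math. 54 (2003), 335--354.

\bibitem[Ma]{Ma} X. Masa, \emph{Duality and minimality in Riemannian foliations}, Comment. Math. Helv. 67 (1992), 17--27.

\bibitem[OT]{OT} K. Oeljeklaus and M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161--171.

\bibitem[PP]{PP} D. Panov and A. Petrunin, \emph{Telescopic actions}, Geom. Funct. Anal. 22 (2012), 1814--1831; arXiv:1104.4814.

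\bibitem[RZ]{RZ} S. Rao and R. Zhang, \emph{On extension of closed complex (basic) differential forms: (basic) Hodge numbers and (transversely) $p$-K\"ahler structures}, arXiv:2204.06870.

\bibitem[Ra]{Ra} P. Ra\'zny, \emph{The Fr\"olicher-type inequalities of foliations}, arXiv:1605.03858.

\bibitem[Sa]{Sa} J. H. Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. 49 (1986), 125--134.

\bibitem[Si]{Si} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980), 73--111.

\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem[Sun]{Sun} H. Sun, \emph{Virtual domination of $3$-manifolds}, Geom. Topol. 19 (2015), 2277--2328.

\bibitem[Ts]{Ts} H. Tsuchihashi, \emph{Higher dimensional analogues of periodic continued fractions and cusp singularities}, T\^ohoku Math. J. 35 (1983), 607--639.

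\end{thebibliography}

\end{document}
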